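# PIR and batch codes from line sums: a proof without multiplicities

Claude

*Autonomous unpublished manuscript*

## Abstract

Asi and Yaakobi used multiplicity codes to construct PIR and batch codes of dimension $n$ with $n^\epsilon$ disjoint recovering sets and redundancy $n^{1-g}$, with explicit trade-offs between $\epsilon$ and $g$. We give a short proof of their theorem, with better exponents, using a different code. The only algebra needed is ordinary polynomial interpolation and the identity $(a+b)^2=a^2+b^2$ in characteristic two. The redundancy is bounded by counting the defining equations.

## 1. Introduction

Consider a linear code with $n$ information symbols and length $n+r$; the number $r$ is its *redundancy*. A *recovering set* for a symbol is a set of coordinates that determines it.

- The code is a *$k$-PIR code* [FVY] if every information symbol has $k$ disjoint recovering sets.
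- It is a *$k$-batch code* [IKOS] if any $k$ information symbols, repetitions allowed, have pairwise disjoint recovering sets.

Write $r_P(n,k)$ and $r_B(n,k)$ for the least redundancies of **binary** linear codes of these two kinds. A non-integer $k$ is rounded down. In asymptotic statements $n\to\infty$, while $d$ and all exponents are fixed.

### The theorem of Asi and Yaakobi

The main result of [AY] is that $r_P(n,n^\epsilon)=o(n)$ for every $\epsilon<1$, and $r_B(n,n^\epsilon)=o(n)$ for every $\epsilon<1/2$. The journal version extends the batch statement to every $\epsilon<1$.

The quantitative form consists of Theorems 11, 15, 10 and 14 of the January 2017 version, listed in that order below. Here $d\ge1$ is any integer, their $s$ is $d+1$, and the last column translates their parameter $\alpha$.

| | Code | Range of $g$ | $\epsilon$ | $g$ in their notation |
|---|---|---|---|---|
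| (A) | binary PIR | $0<g\le\frac1{2d+2}$ | $\frac d{d+1}-2dg$ | $\frac{\alpha}{s(1+\alpha)}$ |
| (B) | binary batch | $0<g<\frac16$ | $\frac12-3g$ | $\alpha/3$ |
| (C) | large-field PIR | $0<g\le\frac1{d+1}$ | $\frac d{d+1}-dg$ | $\alpha/s$ |
| (D) | large-field batch | $0<g<\frac14$ | $\frac12-2g$ | $\alpha/2$ |

In (A) and (B), the codes have $k=\Theta((n/\log n)^\epsilon)$ and $r=O(n^{1-g}\log^g n)$. In (C) and (D), they have $k=\Theta(n^\epsilon)$ and $r=O(n^{1-g})$, over a field of size $n^{\Theta(n^\alpha)}$.

### Known proofs and bounds

**Multiplicity codes.** The proof in [AY] uses the codes of Kopparty, Saraf and Yekhanin [KSY]. It needs Hasse derivatives, Hermite interpolation along lines, and interpolation sets for homogeneous polynomials. The rate and distance are imported from [KSY], which uses the multiplicity Schwartz–Zippel lemma.

**Lifted Reed–Solomon codes.** These codes, due to Guo, Kopparty and Sudan [GKS], avoid derivatives and give the $o(n)$ statements (see [HPPVY] for batch codes). Their rate is found by counting monomials with Lucas' theorem. They do not give (A), because their saving $g$ is exponentially small in $1/(1-\epsilon)$.

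**Lifted multiplicity codes.** Combining the two methods gives the best bounds I know of for $\epsilon$ near $1$. Li and Wootters [LW1] treated two variables, and Holzbaur, Polyanskaya, Polyanskii, Vorobyev and Yaakobi [HPPVY] treated $s$ variables. For $\epsilon\le1-1/s$, their binary PIR codes have redundancy $n^{1-g+o(1)}$, where
$$
g=\frac1{2s}-\frac{(1-2\eta_s)\,\epsilon}{2(s-1)},\qquad 0<\eta_s\le-\log_2(1-2^{-s}).
$$
The constant $\eta_s$ comes from an eigenvalue computation. As $\epsilon\to1$, the best choice of $s$ gives $g=(\frac18+o(1))(1-\epsilon)^2$, just as in (A).

For $\epsilon<1/3$, Polyanskii and Vorobyev [PV] proved $r_B(n,n^\epsilon)\le n^{(1+3\epsilon)/2+o(1)}$. For $k\ge3$, the known lower bounds are $\Omega(\sqrt n+k)$ for PIR codes [RV, W] and $\Omega(\sqrt{nk})$ for systematic linear batch codes [LW2].

### What is new

Fix an integer $d\ge1$ and a real number $0<g\le\frac1{2d+1}$, and put
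$$
E=\frac{d(1-dg)}{d+1}.
$$

**Theorem 1.** *Both $r_P(n,n^{E-g})$ and $r_B(n,n^{E-2g})$ are $O(n^{1-g}\log n)$.*

Section 2 contains the whole proof. Theorem 1 implies (A) and (B), and the $o(n)$ statements for all $\epsilon<1$. Passing to a subcode gives a further gain, enough for (C) and (D).

**Theorem 2.** *Both $r_P(n,n^{E})$ and $r_B(n,n^{E-g})$ are at most $n^{1-g+o(1)}$.*

**Corollary 3.** *Each of (A)–(D) holds throughout its range with $k=n^\epsilon$ and $r=O(n^{1-g})$, over $\mathbb F_2$ and hence over every finite field of characteristic two.*

The main contribution is the short proof, but the bounds also improve on those above. Taking $d=\lceil 2/(1-\epsilon)\rceil$ in Theorem 1 gives $g=(\frac14+o(1))(1-\epsilon)^2$ as $\epsilon\to1$, for both PIR and batch codes. This is twice the previous binary PIR saving. Theorem 2 with $d=6$ and $g=1/48$ gives $r_P(n,n^{3/4})\le n^{47/48+o(1)}$, where the previous saving was about $0.0104$. We do not improve every range: at $\epsilon=1/2$, for example, the classical PIR bound $O(n^{0.793})$ [LC] remains better.

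**Borrowed ideas.** Storing many symbols at each point, and decoding first along lines and then across directions, comes from [KSY]. Dependence among line checks in small characteristic underlies finite-geometry codes [LC] and lifted codes [GKS]. Our interpolation across directions is the usual Reed–Muller local decoder [BF]. Treating already used points as erasures comes from [IKOS, AY]. No result of these papers is used in the proofs.

## 2. Proof of Theorem 1

Let $m\le q$ be powers of two, and put $F=\mathbb F_q$ and $h=q/m$. Write $[m]=\{0,\dots,m-1\}$ and $z^e=z_1^{e_1}\cdots z_d^{e_d}$, with $0^0=1$.

A *point* is a pair $p=(t,y)\in F\times F^d$. A *line of slope* $v\in F^d$ is a set $\{(t,w+tv):t\in F\}$ with $w\in F^d$. Through each point $p$ there is one line of each slope, and these lines meet only at $p$.

We store a polynomial $f_p$ at each point $p$. We want the values $f_p(v)$ to sum to zero along every line of slope $v$. For large $d$ there are far more lines than stored symbols, but a short list of equations implies all these checks.

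### The code

Let $U$ be the space of polynomials over $F$ in $V=(V_1,\dots,V_d)$ of degree less than $m$ in each variable. Fix an $m\times\dots\times m$ grid $A\subseteq F^d$. By interpolation, evaluation on $A$ is a bijection $U\to F^A$.

A *word* assigns a polynomial $f_p\in U$ to each point $p$. Its coordinates are the values $f_p(a)$ for $a\in A$, so its length is
$$
N=q^{d+1}m^d.
$$
To *read* a point $p$ is to read all its coordinates. This gives $f_p(v)$ for every $v\in F^d$.

Let $C$ be the set of words satisfying the following identities in $F[V]$:
$$
\sum_{(t,y)} t^{mj}\,y^{mi}\,(y-tV)^e\,f_{(t,y)}(V)=0
\qquad\bigl(e\in[m]^d,\ i\in[h]^d,\ j\in[(d+1)h]\bigr). \tag{1}
$$
The left side has degree less than $2m$ in each variable, so each identity amounts to at most $(2m)^d$ linear equations. Hence
$$
\operatorname{codim}C\le m^d\cdot h^d\cdot(d+1)h\cdot(2m)^d=(d+1)2^d\,\frac Nm. \tag{2}
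$$

### Recovery

**Lemma 4.** *Let $\ell$ be a line of slope $v$. For words in $C$, any $h$ of the values $f_p(v)$, $p\in\ell$, are linear functions of the other $q-h$.*

*Proof.* Fix $j\in[h]$. We claim that every function $\varphi:F^d\to F$ satisfies
$$
\sum_{(t,y)}t^{mj}\,\varphi(y-tv)\,f_{(t,y)}(v)=0. \tag{3}
$$
Every such function is a polynomial of degree less than $q=mh$ in each variable. So we may assume that $\varphi(z)=z^{e+mi}$ with $e\in[m]^d$ and $i\in[h]^d$. Since $m$ is a power of two,
$$
t^{mj}\varphi(y-tv)=(y-tv)^e\; t^{mj}\prod_{\nu=1}^d\bigl(y_\nu^m-t^mv_\nu^m\bigr)^{i_\nu}.
$$
Expand the product. The result is a linear combination, with coefficients independent of $(t,y)$, of terms $t^{mj'}y^{mi'}(y-tv)^e$ with $i'\in[h]^d$ and $j'\le(d+1)(h-1)$. Thus (3) follows from (1) at $V=v$.

Now write $\ell=\{(t,w+tv)\}$ and let $\varphi$ be the indicator function of $w$. Then (3) becomes
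$$
\sum_{t\in F}(t^m)^j\,f_{(t,w+tv)}(v)=0\qquad(j\in[h]).
$$
The elements $t^m$ are distinct, because squaring is injective on $F$. So any $h$ columns of this system form an invertible Vandermonde matrix. ∎

**Lemma 5.** *Put $L=dm$, and suppose that $q\ge2L$.*

*(a) Every coordinate of $C$ has at least $q^d/(2L)$ disjoint recovering sets.*

*(b) Any $k\le q^d/(2Lm)$ coordinates of $C$, repetitions allowed, have pairwise disjoint recovering sets.*

*Proof.* Consider a coordinate $f_p(a)$. The slopes other than $a$ are partitioned into *spokes* $\{a+\lambda u:\lambda\in F\setminus\{0\}\}$, where $u\ne0$. Each spoke has $q-1$ elements, and there are $(q^d-1)/(q-1)\ge q^{d-1}$ spokes. The polynomial $\lambda\mapsto f_p(a+\lambda u)$ has degree less than $L$. Therefore:

> $(*)$ The values of $f_p$ at any $L$ slopes of one spoke determine $f_p(a)$.

(a) In each spoke choose $\lfloor(q-1)/L\rfloor\ge q/L-1\ge q/(2L)$ disjoint groups of $L$ slopes. For each group, read the points other than $p$ on the $L$ lines through $p$ with these slopes. Lemma 4 gives $f_p(v)$ for each slope $v$ in the group, and $(*)$ gives $f_p(a)$. Different groups read disjoint sets of points.

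(b) We serve the requests in turn, reading at most $Lq$ points for each. Let $f_p(a)$ be the current request, and let $X$ be the set of points already read, so $|X|<kLq$. Call a slope *blocked* if the line through $p$ with that slope contains at least $h$ points of $X\setminus\{p\}$. The number of blocked slopes is at most
$$
|X|/h<kLm\le q^d/2.
$$
Some spoke therefore has fewer than $q/2$ blocked slopes, and hence at least $q/2\ge L$ unblocked ones. Choose $L$ of these. Each of the corresponding lines through $p$ has at most $h$ points in $X\cup\{p\}$. Read its other points, and apply Lemma 4 and then $(*)$. ∎

### Parameters

Put $x=(1-dg)/(d+1)$. Then $(d+1)x+dg=1$, $dx=E$, and $x\ge g$. Choose powers of two with
$$
n^g\le m<2n^g,\qquad 8d\,n^x\le q<16d\,n^x.
$$
Then $q\ge2dm$ and $2n\le N=O(n)$. By (2), $C$ has codimension $O(n^{1-g})$, so its dimension is at least $n$ for large $n$. The two bounds in Lemma 5 satisfy
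$$
\frac{q^d}{2dm}\ge n^{E-g},\qquad \frac{q^d}{2dm^2}\ge n^{E-2g}.
$$

Finally, write each symbol as $\log_2q$ bits using a basis of $F$ over $\mathbb F_2$. This gives a binary linear code of dimension at least $n$ and codimension $O(n^{1-g}\log n)$. A request for a bit is served by recovering the symbol that contains it. Choose an information set, fix all but $n$ of its bits to zero, and delete the fixed bits. The dimension becomes exactly $n$, the redundancy is unchanged, and recovery is preserved. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We shrink $U$ slightly so that $(*)$ holds with $L=n^{o(1)}$. The tool is the familiar fact that the degree of a monomial over a subfield is bounded by the digit sum of its exponents.

Keep $x$ as above, fix $\tau>0$, and let $\kappa=2^{\lceil\sqrt{\log_2n}\,\rceil}=n^{o(1)}$. Let $m=\kappa^b$ and $q$ be the least powers of $\kappa$ that are at least $n^g$ and $n^{x+\tau}$, respectively. Then $m\le q$ and $b=O(\sqrt{\log n})$, and $F=\mathbb F_q$ contains $K=\mathbb F_\kappa$.

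Put $M=\lfloor\kappa/(2db)\rfloor$. Let $U'\subseteq U$ be spanned by the monomials $V^e$ for which every base-$\kappa$ digit $e_{\nu,c}$ ($0\le c<b$) of every exponent $e_\nu$ is less than $M$. For large $n$,
$$
\dim U'=M^{db}\ge m^d(4db)^{-db}=m^d\,n^{-o(1)}.
$$
Evaluation on $A$ is injective on $U'$, so it is a bijection $U'\to F^{A'}$ for some $A'\subseteq A$. Let $C'$ consist of the words satisfying (1) with every $f_p\in U'$, written in the coordinates $f_p(a)$ for $a\in A'$.

The length of $C'$ is $q^{d+1}\dim U'=n^{1+(d+1)\tau-o(1)}$. By the count in (2), its codimension is at most
$$
(d+1)2^dq^{d+1}m^{d-1}=n^{1-g+(d+1)\tau+o(1)}.
$$
So its dimension is at least $n$ for large $n$. Lemma 4 applies to $C'$ unchanged.

For $\lambda\in K$ we have $\lambda^\kappa=\lambda$, and hence
$$
(a+\lambda u)^e=\prod_{\nu=1}^d\prod_{c=0}^{b-1}\bigl(a_\nu^{\kappa^c}+\lambda\,u_\nu^{\kappa^c}\bigr)^{e_{\nu,c}}.
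$$
If $V^e\in U'$, the right side has degree at most $db(M-1)<\kappa/2$ in $\lambda$. So $(*)$ holds with $L=\kappa/2$ for the shorter spokes $\{a+\lambda u:\lambda\in K\setminus\{0\}\}$. These partition $F^d\setminus\{a\}$ into at least $q^d/\kappa$ sets of size $\kappa-1$.

Now use the two recovery procedures of Lemma 5 with these spokes and this $L$.

- In (a), each spoke supplies one group of $L$ slopes. This gives at least $q^d/\kappa$ disjoint recovering sets.
- In (b), if $k\le q^d/(\kappa m)$, then fewer than $kLm\le q^d/2$ slopes are blocked. Some spoke has fewer than $\kappa/2$ blocked slopes, and hence at least $L$ unblocked ones.

For large $n$ we have $q^d/\kappa\ge n^E$ and $q^d/(\kappa m)\ge n^{E-g}$. Converting to a binary code as before gives redundancy at most $n^{1-g+(d+1)\tau+o(1)}$. Since $\tau>0$ was arbitrary, Theorem 2 follows. ∎

## 4. Proof of Corollary 3

Suppose that $g<1/(2d+1)$, and that Theorem 1 or 2 gives an exponent for $k$ strictly larger than the required $\epsilon$. By continuity we may apply that theorem with a slightly larger $g$. This absorbs the factor $\log n$ or $n^{o(1)}$ and gives $r=O(n^{1-g})$. So it suffices to compare exponents.

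**(A)** Theorem 1 gives $E-g=\frac d{d+1}-\bigl(d+\frac1{d+1}\bigr)g>\frac d{d+1}-2dg$.

**(B)** Theorem 1 with $d=1$ gives $E-2g=\frac12-\frac52g>\frac12-3g$.

**(D)** Theorem 2 with $d=1$ gives $E-g=\frac12-\frac32g>\frac12-2g$.

**(C)** If $g<1/(2d+1)$, Theorem 2 gives $E=\frac d{d+1}-\frac{d^2}{d+1}g>\frac d{d+1}-dg$.

If $g\ge1/(2d+1)$ and $d\ge2$, then replacing $d$ by $d-1$ increases the required $\epsilon$ by $g-\frac1{d(d+1)}>0$. So this case follows from the case $d-1$, and by induction only $d=1$ remains.

For $d=1$ we use the classical planar code. Place the $n$ bits at distinct points of $\mathbb F_q^2$, where $q$ is the least power of two with $q\ge\sqrt n$. Choose $k=\lfloor n^{1/2-g}\rfloor$ slopes, and append the parity of every line with one of these slopes. The $k$ chosen lines through a bit give it $k$ disjoint recovering sets. The redundancy is $kq=O(n^{1-g})$.

All our recovery maps are linear. The same binary generator matrices and recovering sets therefore work over every extension of $\mathbb F_2$, including one of size $n^{\Theta(n^\alpha)}$. ∎

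**The remaining assertions.** Given $\epsilon<1$, choose $d$ with $d/(d+1)>\epsilon$, and then choose $g>0$ so small that $E-2g\ge\epsilon$. Theorem 1 gives
$$
r_P(n,n^\epsilon)\le r_B(n,n^\epsilon)=o(n).
$$
In particular, for every $0<\tau<1$ there is an $n^{1-\tau}$-batch code of length $O(n)$. Storing several copies of its codeword, and dividing the requests among them, gives $n^\epsilon$-batch codes of length $O(n^{\max(1,\epsilon+\tau)})$ for every $\epsilon\ge0$. This contains the length bounds in [AY] for PIR codes with $\epsilon\ge1$ (Theorem 12) and for batch codes with $\epsilon\ge1/2$ (the last clause of Theorem 15).

The separate array-code results in Section VI of [AY], on recovering sets of bounded size and on $k=5$, are not treated here.
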